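\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\tensor}{\otimes}
\newcommand{\F}{\mathsf{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Koszul Props and the Cubical Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
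Kaufmann and Ward proved that a cubical Feynman category with finite sets of morphisms is Koszul in characteristic zero. We prove that every quadratic cubical prop, colored by any groupoid, is Koszul over the integers. In particular, operations may have several outputs and no finiteness is needed. We also prove a converse, which characterizes cubicality through integral Koszulity and which is false over the rationals. The fibers of the Koszul map are described by fans, and for Feynman categories the fans which occur are exactly the normal fans of nestohedra.
\end{abstract}

\maketitle

\section{Introduction}

Koszul duality turns a quadratic presentation of an algebraic structure into a small resolution. When it is applied to the Feynman categories \cite{KW} which encode operads and their relatives, the result is a homotopy coherent version of each of these notions.

Kaufmann and Ward \cite{KW2} found a combinatorial condition under which this procedure succeeds. Call a factorization of a morphism into morphisms of degree $1$, taken up to isomorphism, a {\it chain}. A Feynman category is {\it cubical} if $S_n$ permutes the chains of each morphism of degree $n$ simply transitively, in a way which respects concatenation. Their theorem says that a cubical Feynman category with finite sets of morphisms is Koszul over a field of characteristic $0$.

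The cubical condition involves nothing but composition. It therefore makes sense for any graded prop, that is, for a graded symmetric monoidal category whose degree $0$ part is freely generated by a groupoid. This suggests three questions:
\begin{enumerate}
\item Are the assumptions on the ground ring, on finiteness and on the shape of the morphisms needed?
\item How much stronger is cubicality than Koszulity?
\item Which complexes occur in the resulting resolutions?
\end{enumerate}

Our main result answers the first question. We write $\FF$ for the $k$-linear span of $\F$.

\begin{theorem}\label{main}
Every quadratic cubical prop $\F$ is Koszul over every commutative ring $k$. The maps $\Omega(\FF^\ast)\to\FF^!$ and $\Omega((\FF^!)^\ast)\to\FF$ are both quasi-isomorphisms.
\end{theorem}

Quadraticity is a prerequisite for Koszulity. For a cubical prop it turns out to be a condition on the morphisms of degree $1$ alone, and Feynman categories always satisfy it. It forces the prop to be {\it hereditary}, that is, freely generated by a groupoid colored properad (Lemma \ref{quadratic}). The prop of ribbon graphs in Example \ref{ribbon} satisfies the hypotheses of the theorem and is not a Feynman category.

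Working over $\Z$ also lets us answer the second question.

\begin{theorem}\label{converse}
A hereditary prop, and in particular a graded Feynman category, is cubical if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] for composable $f$ and $g$ of positive degree, a chain of $f$ and a chain of $g$ are determined by their concatenation;
\item[(ii)] each morphism of degree $2$ has two chains, and each morphism of degree $3$ has six;
\item[(iii)] it is Koszul over $\Z$.
\end{enumerate}
\end{theorem}

Condition (i) is automatic if all morphisms are epimorphisms. None of the three conditions can be omitted, and $\Z$ cannot be replaced by $\mathbb{Q}$ (Example \ref{sharp}).

As for the third question, the bar construction splits into one {\it fiber} for each morphism $\phi$. We will identify this fiber with the chain complex of a complete fan $\Sigma_\phi$ which coarsens the normal fan of the permutohedron.

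\begin{theorem}\label{fibers}
The fans of basic morphisms in cubical Feynman categories are exactly the normal fans of nestohedra of connected building sets. The class of fans of basic morphisms in quadratic cubical props contains every simplicial coarsening of the braid fan and is closed under common refinement. It contains fans which are not normal fans of polytopes, and it does not contain every coarsening.
\end{theorem}

Koszulity was proved for particular graph based structures by Ward \cite{Ward} and by Batanin, Markl and Obradovi\'c \cite{BM,BMO}, using graph associahedra and hypergraph polytopes (nestohedra). Theorem \ref{fibers} shows that such polytopes had to appear. It sharpens \cite[Lemma 5.1]{KW2}, which places each fiber between a permutohedron and a simplex. Stoeckl \cite{Stoeckl} has since proved Koszulity for the non-cubical operads whose {\it algebras} are props and wheeled props. In all of these results the object being resolved has operations with a single output. Hereditary props are a graded form of the hereditary unique factorization categories of Kaufmann and Monaco \cite{KM}. Topological criteria for Koszulity are known for certain set operads \cite{Val2} and categories \cite{FL}, and Theorem \ref{converse} has a precedent for posets in Grabiner's local recognition of products of chains \cite{Grabiner}.

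The idea of the proof is to assign a real height to each vertex of a composite. Heights on a fixed graph form a cone, and cubicality says that the cones of all graphs with a given composite tile a Euclidean space. Graphs with heights are familiar from Ching's bar construction \cite{Ching}. Their algebraic counterpart is the levelization morphism of Fresse \cite[Theorem 4.1.8]{Fresse} and Vallette \cite[Theorem 6.7]{Val}, which we adapt in Section \ref{conversesec}. The view of a fiber as a collapsed permutohedron is due to \cite{KW2}.

\subsection*{Conventions}
Throughout, $k$ is a nonzero commutative ring and $[n]=\{1,\dots,n\}$. We write $s_i$ for the transposition $(i\ i{+}1)\in S_n$. For a finite set $E$, we let $\Det(E)$ be the top exterior power of $\Z^E$, placed in homological degree $|E|$, and we let $\Det^{-1}(E)$ be its dual. The indicator function of $J\subset E$ is $1_J$. Sequences of morphisms are listed in the order in which they are applied.

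\section{From Permutohedra to Fans.}

This section contains the polyhedral geometry needed for the main theorem. No props appear in it.

Every $t\in\R^E$ can be written uniquely as $c\circ\alpha$, with $\alpha\colon E\to[r]$ surjective and $c\colon[r]\to\R$ strictly increasing. The points with a given $\alpha$ form a relatively open cone. The closures of these cones form the {\it braid fan}, which is the normal fan of the permutohedron. Its maximal cones, or chambers, correspond to the total orders of $E$. A {\it coarsening} is a complete fan in $\R^E$ whose cones are unions of braid cones. Coarsenings are the convex rank tests of \cite{MPSSW}; see also \cite{PRW}.

Suppose that a nonempty convex open set $U\subset\R^E$ is a union of relatively open cones of a finite complete fan $\Sigma$. Let $C_\ast(\Sigma,U)$ be the complex generated by the oriented relatively open cones in $U$, graded by dimension. The differential is the sum of those facets which meet $U$, each with its boundary orientation.

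\begin{lemma}\label{sphere}
The sum of the top dimensional cones, coherently oriented, defines a chain homotopy equivalence $\Det(E)\to C_\ast(\Sigma,U)$.
\end{lemma}

\begin{proof}
The target is the reduced cellular chain complex of the one point compactification of $U$, which is a sphere of dimension $|E|$. The given cycle is its fundamental class. A quasi-isomorphism between bounded complexes of free abelian groups is a homotopy equivalence.
\end{proof}

Let $\Gamma$ be a finite directed graph without directed cycles. Its vertex set $V(\Gamma)$ is partially ordered, and we write $u\lessdot w$ if $w$ covers $u$. Define
\[
\cO^\circ(\Gamma)=\{h\in\R^{V(\Gamma)} \mid h(u)<h(w)\text{ for every edge }u\to w\}.
\]
Its closure $\cO(\Gamma)$ is the {\it order cone} of $\Gamma$. For $h\in\cO(\Gamma)$, let $\Gamma/h$ be the result of contracting every edge along which $h$ is constant. It has no directed cycles, since $h$ increases strictly along its edges.

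\begin{lemma}\label{ordercone}
The relatively open face of $\cO(\Gamma)$ containing $h$ is $\cO^\circ(\Gamma/h)$. The facets correspond to the graphs $\Gamma/uw$ in which a pair $u\lessdot w$ is contracted to one vertex $uw$. The orientation $u\wedge w\wedge\omega$ of $\cO(\Gamma)$ induces the orientation $uw\wedge\omega$ on this facet.
\end{lemma}

\begin{proof}
The open face containing $h$ is obtained by turning the inequalities which are tight at $h$ into equations and keeping the others strict. It has codimension $1$ when just two vertices are identified. This can happen exactly when they are joined by an edge and by no longer directed path. The outward normal is then $e_u-e_w$, the new vertex corresponds to $e_u+e_w$, and $(e_u-e_w)\wedge(e_u+e_w)=2e_u\wedge e_w$.
\end{proof}

\section{Cubical and Koszul Props.}

Let $\V$ be a small groupoid. Let $\V^\tensor$ be the free strict symmetric monoidal category on $\V$, with unit $\mathbf{1}$. A {\it graded prop}, or simply a {\it prop}, is a strict symmetric monoidal category $\F$ with a function $\deg\colon\mathrm{Mor}(\F)\to\Z_{\geq0}$. We require that $\deg$ is additive for $\circ$ and $\tensor$, and that the subcategory of degree $0$ morphisms is $\V^\tensor$. A morphism $\mathbf{1}\to\mathbf{1}$ is called a {\it scalar}.

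\subsection{Graphs and hereditary props.}
Let $M$ be a $\V^\tensor$-bimodule in sets. An {\it $M$-graph} $\Gamma$ from $X$ to $Y$ consists of a finite set $V(\Gamma)$, a label in some $M(X_u,Y_u)$ for each $u\in V(\Gamma)$, and an isomorphism
\[
X\tensor\bigotimes\nolimits_u Y_u\longrightarrow Y\tensor\bigotimes\nolimits_u X_u
\]
in $\V^\tensor$. This isomorphism is a collection of wires, each carrying a morphism of $\V$. A wire from $Y_u$ to $X_w$ is an {\it edge} $u\to w$, and a wire from $X$ to $Y$ is a {\it through wire}. Directed cycles are not allowed.

An isomorphism of $M$-graphs is a bijection of vertices, together with isomorphisms of the objects $X_u$ and $Y_u$, which respects labels and wires and fixes $X$ and $Y$. The isomorphism classes of $M$-graphs are the morphisms of the free prop $\Fr(M)$. A graph is {\it flat} if it has no edges. It is {\it connected} if it has no through wires and its vertices and edges form a nonempty connected graph. If $M$ consists of morphisms of $\F$, then each $M$-graph has a composite in $\F$, which we call its {\it value}.

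\begin{definition}
A prop $\F$ is {\it hereditary} if it has a sub-bimodule $P$ of morphisms of positive degree, called {\it basic} morphisms, such that:
\begin{enumerate}
\item[(H1)] each morphism is the value of a flat $P$-graph, which is unique up to isomorphism;
\item[(H2)] the value of a connected $P$-graph is basic.
\end{enumerate}
\end{definition}

In other words, $P$ is a nonunital groupoid colored properad and $\F$ is the free prop on it. Up to equivalence, a graded Feynman category is a hereditary prop in which every basic morphism has exactly one output.

A {\it factorization} of $\phi$ is a sequence $(f_1,\dots,f_r)$ of morphisms of positive degree with $\phi=f_r\circ\dots\circ f_1$, taken up to isomorphisms of the intermediate objects. A {\it leveling} of a graph is a surjection $\ell\colon V(\Gamma)\to[r]$ which increases strictly along edges. A bijective leveling is a linear extension. Cutting a leveled graph between its levels gives a sequence of $r$ flat graphs, well defined up to isomorphisms of the intermediate objects, and gluing is inverse to cutting. For hereditary $\F$ this gives a bijection
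\begin{equation}\label{cut}
\{\text{factorizations of }\phi\}\longleftrightarrow\{\text{leveled $P$-graphs with value }\phi\}/\cong.
\end{equation}
Composing two consecutive factors corresponds to merging two levels and contracting the edges between them.

\subsection{Cubical props.}
A {\it chain} is a factorization into morphisms of degree $1$. We write $\Ch(\phi)$ for the set of chains of $\phi$.

\begin{definition}
A prop is {\it cubical} if, for each $\phi$ of degree $n\geq1$, the set $\Ch(\phi)$ is nonempty and has a simply transitive action of $S_n$, in such a way that every concatenation map $\Ch(f)\times\Ch(g)\to\Ch(g\circ f)$ is $S_{\deg f}\times S_{\deg g}$-equivariant.
\end{definition}

For Feynman categories this is \cite[Definition 3.1]{KW2}, with the action retained only on sequences of morphisms of degree $1$. In a cubical prop, each chain $\gamma$ of length $2$ has a {\it partner} $\gamma'$, namely the other chain with the same composite. By equivariance, $s_i$ acts on any chain by replacing the terms $i$ and $i+1$ with their partner.

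\subsection{Quadratic presentations.}
We call $\F$ {\it quadratic} if $\FF$ is the quotient of the free $k$-linear prop on a bimodule in degree $1$ by an ideal generated in degree $2$. Let $A$ be the bimodule of those morphisms of degree $1$ which are not isomorphic, as arrows, to any $b\tensor\id_v$ with $v\in\V$.

\begin{lemma}\label{quadratic}
For a cubical prop $\F$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\F$ is quadratic;
\item[(b)] the map $\Fr(A)\to\F$ is bijective in degree $1$;
\item[(c)] $\F$ is hereditary.
\end{enumerate}
In this case $A$ is the degree $1$ part of $P$, and a chain is an $A$-graph with a linear extension. If the vertices in positions $i$ and $i+1$ are not joined by an edge, then $s_i$ exchanges their positions. Otherwise $s_i$ replaces the connected subgraph which they span by its partner, which is also connected.
\end{lemma}

We call the latter operation on $A$-graphs a {\it replacement}. The lemma shows in particular that (a) does not depend on $k$.

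\begin{proof}
If (c) holds, then (H1) shows that $A$ is the degree $1$ part of $P$ and that (b) holds.

Suppose that (a) holds, with generating bimodule $M$. The degree $1$ part of $\FF$ is then graded by the number of through wires. Its part with no through wires is $M$, and the sum of the other parts is the span of the degree $1$ morphisms outside $A$. Hence the projection $kA\to M$ is an isomorphism. For each source and target, the linearization of the map in (b) is therefore triangular with respect to a finite grading, with isomorphisms on the diagonal. This proves (b).

Now assume (b). Cutting identifies chains with $A$-graphs equipped with a linear extension.

We first show that there is no scalar $a$ of degree $1$. If there were, let $(b,c)$ be the partner of $(a,a)$, with intermediate object $Z$. Neither $b$ nor $c$ equals $a$, for otherwise $Z=\mathbf{1}$, and $(c,b)$ would be a third chain because scalars commute. It follows that $(c,a)$ and $(a\tensor\id_Z,c)$ are distinct, and hence partners. The same holds for $(b,a\tensor\id_Z)$ and $(a,b)$. Thus
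\[
(a,a,a)\overset{s_1}\longmapsto(b,c,a)\overset{s_2}\longmapsto(b,a\tensor\id_Z,c)\overset{s_1}\longmapsto(a,b,c)\overset{s_2}\longmapsto(a,a,a).
\]
This contradicts freeness, since $(s_2s_1)^2\neq1$ in $S_3$.

Next let $\gamma$ be a chain of length $2$. Suppose that its graph is flat. An automorphism of a flat graph can move only vertices labeled by scalars. So reversing the order of the two vertices gives a different chain, which must be $\gamma'$. Consequently, if $\gamma$ has an edge then so does $\gamma'$. In that case write $\gamma=\gamma_0\tensor\id_Z$, up to isomorphisms of source and target, with $\gamma_0$ connected. Adding through wires is injective on isomorphism classes of ordered graphs, so $\gamma'=\gamma_0'\tensor\id_Z$. Thus $\gamma'$ has at least as many through wires as $\gamma$. By symmetry it has equally many, and $\gamma_0'$ is connected. This proves the description of $s_i$.

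By transitivity, $\F$ is the quotient of $\Fr(A)$ by replacements, which proves (a). A replacement can be made at any pair $u\lessdot w$. It changes one connected component into another connected graph with the same inputs and outputs, and leaves the rest of the graph alone. So a morphism of $\F$ amounts to its through wires together with the classes of its connected components, attached to the source and target. If $P$ denotes the set of values of connected $A$-graphs, this is (H1). Substituting connected graphs into a connected graph gives a connected graph, whence (H2).
\end{proof}

\begin{example}\label{ribbon}
Let $\V$ be the groupoid of finite, possibly empty, cyclically ordered sets, pictured as oriented circles with marked points. If $m$ is a set of disjoint pairs of marked points of $X\in\V^\tensor$, let $X_m$ be the result of oriented surgery along these pairs. Define a morphism $X\to Y$ of degree $|m|$ to be such a set $m$ together with an isomorphism $X_m\cong Y$. Composition is given by union.

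Chains correspond to total orders of $m$, so this prop is cubical. A single surgery involves a well defined set of one or two circles, so (b) holds. The basic morphisms are connected ribbon graphs with legs, whose inputs are the vertices and whose outputs are the boundary cycles. This is a colored analog of the prop of ribbon graphs in \cite{MW}. It is not a Feynman category, because a surgery can split a circle in two.
\end{example}

\begin{remark}
A cubical prop need not be quadratic. Take the free prop with colors $x,y,z$ and one generator $a\colon x\to y$. Keep only the isomorphisms and the morphisms whose source contains a $z$. The result is cubical. However $a\tensor\id_z$ now lies in $A$, and $a\tensor\id_z\tensor\id_z$ violates (b).
\end{remark}

\subsection{The bar construction and Koszulity.}
Let $\F$ be hereditary. The bar construction of its properad \cite{Val} splits according to the value of a graph, and we describe the summands directly. For a morphism $\phi$, let $B_r(\phi)$ be the abelian group generated by the isomorphism classes of pairs $(\Gamma,o)$, where $\Gamma$ is a $P$-graph with $r$ vertices and value $\phi$, and $o$ generates $\Det(V(\Gamma))$. We impose the relation $(\Gamma,-o)=-(\Gamma,o)$. The differential is the sum over all pairs $u\lessdot w$ of the terms
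\begin{equation}\label{bar}
(\Gamma,\,u\wedge w\wedge\omega)\longmapsto(\Gamma/uw,\,uw\wedge\omega).
\end{equation}
Here and below, a contracted subgraph is labeled by its value, which is basic by (H2).

\begin{definition}
A hereditary prop is {\it Koszul over $k$} if $H_r(B(\phi)\tensor k)=0$ for every basic $\phi$ and every $r\neq\deg\phi$.
\end{definition}

In the setting of \cite{KW2}, the linear dual of $B(\phi)\tensor k$ is the summand of $\Omega(\FF^\ast)$ which is called $C_\ast(\phi)$ there, and the Koszul map is the projection onto its homology in degree $-\deg\phi$. So our definition agrees with \cite[Definition 3.7]{KW2}.

\section{Cubical Props are Koszul.}

In this section $\F$ is a quadratic cubical prop, and $\phi$ is a morphism of degree $n\geq1$. We will deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{fan}
There are an $n$-element set $E_\phi$ and a coarsening $\Sigma_\phi$ of the braid fan in $\R^{E_\phi}$ with the following properties. The cones of $\Sigma_\phi$ correspond bijectively to the isomorphism classes of $P$-graphs with value $\phi$, the cone of $\Gamma$ is a copy of $\cO(\Gamma)$, and faces correspond to contractions. Moreover $B(\phi)\cong C_\ast(\Sigma_\phi,\R^{E_\phi})$.
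\end{theorem}

\subsection{The steps of a morphism.}
Let $E_\phi$ be the quotient of $\Ch(\phi)\times[n]$ by the diagonal action of $S_n$. We call its elements the {\it steps} of $\phi$. In Example \ref{ribbon} they are the individual surgeries. Each chain $\gamma$ orders the steps by $[\gamma,i]\mapsto i$, and this identifies $\Ch(\phi)$ equivariantly with the set of bijections $E_\phi\to[n]$.

\begin{lemma}\label{labels}
Each $P$-graph $\Gamma$ with value $\phi$ comes with a surjection $\pi_\Gamma\colon E_\phi\to V(\Gamma)$. These maps commute with isomorphisms and contractions, and the order of the steps given by a chain $(\Gamma,\ell)$ is $\ell\circ\pi_\Gamma$. In particular, every automorphism of $\Gamma$ fixes all the vertices.
\end{lemma}

\begin{proof}
First let $\Gamma$ be an $A$-graph. Choose a linear extension $\ell$, put $\gamma=(\Gamma,\ell)$, and define $\pi_\Gamma[\gamma,i]=\ell^{-1}(i)$. Any two linear extensions are connected by exchanges of consecutive vertices which are not joined by an edge. By Lemma \ref{quadratic}, such an exchange changes $\gamma$ to $s_j\gamma$ and $\ell$ to $s_j\ell$. Since $[\gamma,i]=[s_j\gamma,s_j(i)]$, it does not change $\pi_\Gamma$. The same identity describes the effect of a replacement: the two steps involved are performed in the opposite order, and every other vertex keeps its step.

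For a general $\Gamma$, substitute at each vertex an $A$-graph whose value is the label of that vertex. This gives an $A$-graph $\tilde\Gamma$, and we let $\pi_\Gamma$ be the composite of $\pi_{\tilde\Gamma}$ with $V(\tilde\Gamma)\to V(\Gamma)$. Two choices of $\tilde\Gamma$ differ by replacements, each of which takes place over a single vertex of $\Gamma$. So $\pi_\Gamma$ is well defined, and it is then invariant under isomorphisms. It commutes with contractions because the same $\tilde\Gamma$ serves for any contraction of $\Gamma$.
\end{proof}

Gluing and juxtaposing $A$-graphs now give bijections
\begin{equation}\label{additive}
E_f\sqcup E_g\cong E_{g\circ f},\qquad E_f\sqcup E_g\cong E_{f\tensor g}.
\end{equation}
They do not depend on the graphs chosen for $f$ and $g$, since the rule for a replacement is local. They are compatible with the axioms of a prop, since they come from disjoint unions of vertex sets. For an isomorphism $f$ we put $E_f=\emptyset$.

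\subsection{Construction of the fan.}

\begin{lemma}\label{partitions}
The assignment $(\Gamma,\ell)\mapsto\ell\circ\pi_\Gamma$ is a bijection from the isomorphism classes of $P$-graphs with value $\phi$ and $r$ levels to the surjections $E_\phi\to[r]$.
\end{lemma}

\begin{proof}
By \eqref{cut} we may work with factorizations $(f_1,\dots,f_r)$. Fix the degrees $n_j=\deg f_j$, and let $W=S_{n_1}\times\dots\times S_{n_r}$. Composing consecutive runs of terms maps $\Ch(\phi)$ onto the set of factorizations with these degrees. The fiber over $(f_1,\dots,f_r)$ is the image of $\prod_j\Ch(f_j)$, and this is one $W$-orbit by transitivity and equivariance. The $W$-orbits of bijections $E_\phi\to[n]$ are the surjections onto $[r]$ with fibers of sizes $n_j$. To see that the surjection so assigned to $(\Gamma,\ell)$ is $\ell\circ\pi_\Gamma$, order the vertices of $\tilde\Gamma$ level by level.
\end{proof}

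\begin{proof}[Proof of Theorem \ref{fan}]
Embed $\cO(\Gamma)$ in $\R^{E_\phi}$ by $h\mapsto h\circ\pi_\Gamma$. Each $h\in\cO^\circ(\Gamma)$ is uniquely of the form $c\circ\ell$, with $\ell$ a leveling and $c$ strictly increasing. Different levelings of $\Gamma$ are not isomorphic, by Lemma \ref{labels}. Lemma \ref{partitions} therefore says that each open braid cone lies in exactly one of the sets $\cO^\circ(\Gamma)$, and that each of these sets is a union of open braid cones. In particular they partition $\R^{E_\phi}$.

By Lemmas \ref{ordercone} and \ref{labels}, every face of $\cO(\Gamma)$ is the cone of a contraction of $\Gamma$. So the intersection of two of our cones is a convex union of faces of each, and hence a common face. The cones thus form a complete fan. An orientation of $\cO(\Gamma)$ is a generator of $\Det(V(\Gamma))$, and by Lemma \ref{ordercone} the cellular differential is \eqref{bar}.
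\end{proof}

\subsection{Proof of Theorem \ref{main}.}
By Theorem \ref{fan}, $B(\phi)$ is free of finite rank. By Lemma \ref{sphere}, the map
\begin{equation}\label{fundamental}
\Det(E_\phi)\longrightarrow B(\phi),\qquad o\longmapsto\sum_\Gamma(\Gamma,\pi_\Gamma(o)),
\end{equation}
is a chain homotopy equivalence, where $\Gamma$ runs over the $A$-graphs with value $\phi$. Tensoring with $k$ shows that $\F$ is Koszul over $k$.

We form linear duals one morphism at a time, so that
\[
\Omega(\FF^\ast)(X,Y)=\bigoplus_{\phi\colon X\to Y}\Hom(B(\phi),k).
\]
This is the free prop on the basic morphisms, placed in homological degree $-1$, with the differential which expands a vertex. The quadratic dual $\FF^!$ is generated by $A$, in homological degree $-1$, with one relation $\gamma+\gamma'=0$ for each pair of connected partners. These relations are the differentials of the basic morphisms of degree $2$. Hence the Koszul map $\Omega(\FF^\ast)\to\FF^!$ projects each summand onto its homology in degree $-\deg\phi$. The dual of \eqref{fundamental} shows that there is no other homology, so this map is a quasi-isomorphism. It also shows that
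\[
\FF^!(X,Y)\cong\bigoplus_{\phi\colon X\to Y}k\tensor\Det^{-1}(E_\phi),
\]
with operations induced by \eqref{additive}.

It follows that
\[
\Omega((\FF^!)^\ast)(X,Y)\cong\bigoplus_{\phi\colon X\to Y}\Hom\bigl(B(\phi),k\tensor\Det(E_\phi)\bigr).
\]
This prop has one generator of homological degree $\deg\phi-1$ for each basic $\phi$, and its differential is quadratic. Its map to $\FF$ sends an $A$-graph to its value and every other graph to zero. On the summand of $\phi$ this map is precomposition with \eqref{fundamental}, so it is a chain homotopy equivalence. \qed

\section{Koszul implies Cubical.}\label{conversesec}

We turn to Theorem \ref{converse}. In this section $\F$ is any hereditary prop.

\subsection{Levelization.}
Let $N_r(\phi)$ be the free abelian group on the factorizations of $\phi$ with $r$ terms. Its differential is $\sum_{i=1}^{r-1}(-1)^{i-1}d_i$, where $d_i$ composes the terms $i$ and $i+1$. The factorizations with $r\geq2$ terms are the $(r-2)$-simplices of a semi-simplicial set $\Delta(\phi)$, and $H_r(N(\phi))=\tilde H_{r-2}(\Delta(\phi))$. We need the following form of the levelization theorem of \cite{Fresse,Val}.

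\begin{lemma}\label{levelization}
If no $P$-graph with value $\phi$ has an automorphism which moves a vertex, then $B(\phi)$ and $N(\phi)$ are quasi-isomorphic.
\end{lemma}

\begin{proof}
Using \eqref{cut}, define $\lambda(\Gamma,o)=\sum_\ell\pm(\Gamma,\ell)$. The sum is over the linear extensions of $\Gamma$, and the sign compares $o$ with $\ell^{-1}(1)\wedge\dots\wedge\ell^{-1}(r)$. In $d\lambda(\Gamma,o)$, the terms which merge two vertices not joined by an edge cancel in pairs. The terms which merge $u\lessdot w$ run through the linear extensions of $\Gamma/uw$, with the signs prescribed by \eqref{bar}. So $\lambda$ is a chain map.

Filter both complexes by the number of vertices, which is at most $\deg\phi$. By hypothesis, the associated graded of $B(\phi)$ is $\bigoplus_\Gamma\Det(V(\Gamma))$, and that of $N(\phi)$ is the sum of the complexes $C_\ast(\Sigma,\cO^\circ(\Gamma))$, where $\Sigma$ is the braid fan in $\R^{V(\Gamma)}$. On each summand $\lambda$ induces the equivalence of Lemma \ref{sphere}.
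\end{proof}

\subsection{Proof of Theorem \ref{converse}.}
Suppose that $\F$ is cubical. An equivariant map from a transitive set to a free one is injective, which gives (i). Condition (ii) is clear, and (iii) follows from Lemma \ref{quadratic} and Theorem \ref{main}.

Conversely, assume (i)--(iii). By (ii), chains of length $2$ have partners. Passing to the partner in positions $i$ and $i+1$ defines involutions $s_i$ on the sets $\Ch(\phi)$. They commute with concatenation, and by (i) they have no fixed points. We prove by induction on $n$ that they define a simply transitive action of $S_n$ on a nonempty set whenever $\deg\phi=n$. This is clear for $n\leq2$, so let $n\geq3$.

\smallskip
{\it Step 1: factorizations.} Consider a factorization whose terms have degree less than $n$. By induction, the chains which refine it form exactly one orbit of the group generated by those $s_i$ which act within its terms. Together with (i), this shows that if $f$ and $g$ have positive degrees less than $n$, then a factorization of $f$ and a factorization of $g$ are determined by their concatenation.

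\smallskip
{\it Step 2: automorphisms of $P$-graphs of degree at most $n$ fix all vertices.} Suppose not, and let $\Gamma$ be a graph of least degree with an automorphism $\theta$ which moves a vertex.

Assume first that $\Gamma$ has an edge. The set $D$ of minimal vertices is then nonempty, proper and $\theta$-invariant. Cut $\Gamma$ into a graph $\Gamma_1$ on $D$ and a graph $\Gamma_2$ on the remaining vertices, and choose a linear extension $\ell$ which begins with $D$. The leveled graphs $(\Gamma,\ell)$ and $(\Gamma,\ell\theta)$ are isomorphic. By Step 1 and \eqref{cut}, so are their restrictions to $\Gamma_1$, and so are their restrictions to $\Gamma_2$. Thus one of the $\Gamma_j$ has an automorphism which moves a vertex, contrary to minimality.

So every counterexample of least degree is flat. It then has two vertices labeled by the same scalar $a$, and by minimality it has no other vertices. If $\deg a=1$, then $a\tensor a$ has only one chain by (H1) and (H2), contrary to (ii). Otherwise $1<\deg a<n$, so $a$ is the value of a graph with labels of degree $1$. This graph has an edge by (H1). Two copies of it form a counterexample of least degree which is not flat, and this is a contradiction.

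\smallskip
{\it Step 3: transitivity.} Let $\deg\phi=n$, and let $\phi_j$ be the labels of the flat graph with value $\phi$. By Step 2 no scalar is repeated among them, so (H1) and (H2) give $B(\phi)\cong\bigotimes_jB(\phi_j)$. Each factor is a complex of free abelian groups, again by Step 2. By (iii) its homology lies in its top degree, and is therefore free. The K\"unneth formula and Lemma \ref{levelization} give
\begin{equation}\label{vanishing}
\tilde H_i(\Delta(\phi);\Z)=0\qquad\text{for }-1\leq i<n-2.
\end{equation}
In particular $\Delta(\phi)$ is nonempty and connected. By Step 1, every simplex is a face of a chain, and two chains with a common vertex in $\Delta(\phi)$ are related by the $s_i$. Hence $\Ch(\phi)$ is nonempty and the $s_i$ act transitively on it.

\smallskip
{\it Step 4: freeness.} If $n=3$, we have two involutions without fixed points acting transitively on six elements. They are the alternate sides of a hexagon, which is the Cayley graph of $S_3$, and we are done.

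Let $n\geq4$. The $s_i$ satisfy the braid relations by the case $n=3$, and distant $s_i$ commute. So $S_n$ acts, and $\Ch(\phi)\cong S_n/G$ for some subgroup $G$. By Step 1, the simplices of $\Delta(\phi)$ are the double cosets $W\backslash S_n/G$, where $W$ ranges over the proper standard Young subgroups. Thus $\Delta(\phi)$ is the quotient by $G$ of the Coxeter complex of $S_n$, which is a sphere of dimension $n-2$.

By (i) and induction, each such $W$ acts freely on $\Ch(\phi)$. Hence $G$ meets every conjugate of $W$ trivially, and it acts freely on the sphere. The sphere is simply connected, so $\pi_1(\Delta(\phi))\cong G$. Moreover every element of $G\setminus\{1\}$ is an $n$-cycle, so $G$ acts freely on $[n]$ and $|G|\leq n$. If $G$ were nontrivial, it would therefore be cyclic of order $n$. We would then have $H_1(\Delta(\phi);\Z)\cong\Z/n$, contrary to \eqref{vanishing}. \qed

\begin{example}\label{sharp}
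A graded category whose degree $0$ part is a groupoid generates a Feynman category with only unary basic morphisms, and for these $B(\phi)=N(\phi)$. This gives three examples which are not cubical.
\begin{enumerate}
\item Let $p\geq5$ be prime, and let $G=\Z/p$ act on its own subsets by translation. Take the orbits of subsets as objects and the orbits of pairs $J\subset K$ as morphisms, of degree $|K\setminus J|$. Composition is well defined, because $G$ acts freely on proper nonempty subsets. Each $\Delta(\phi)$ is a Coxeter complex, except that $\emptyset\subset G$ gives a lens space $S^{p-2}/G$. This example satisfies (i) and (ii), and it is Koszul over every ring in which $p$ is invertible.
\item The face lattice of a square satisfies (i) and (iii). Its morphisms of degree $2$ have two chains, but its morphism of degree $3$ has eight.
\item Take the proper nonempty subsets of $[4]$ as objects, and let a morphism $J\to K$ be an element $\sigma\in S_4$ with $\sigma J\subset K$. Adjoin an initial object $\emptyset$ and a terminal object $[4]$, and grade by the difference of cardinalities. Each $\Delta(\phi)$ is a Coxeter complex, except that $\emptyset\to[4]$ gives a single triangle. This example satisfies (ii) and (iii).
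\end{enumerate}
\end{example}

\section{From Permutohedra to Fans Revisited.}

It remains to prove Theorem \ref{fibers}. We use two known descriptions of fans.

First, call a coarsening {\it simplicial} if, modulo constant functions, each of its cones is spanned by linearly independent vectors. Its maximal cones are then the order cones of directed trees with vertex set $E$ \cite[Proposition 3.5]{PRW}. By Lemma \ref{ordercone}, each of its cones is the order cone of a unique directed tree whose vertices are the blocks of a partition of $E$. Deleting an edge leaves a source side and a target side. We define the {\it color} of the edge to be the union $J$ of the blocks on its source side. The cone is spanned by the constants and the vectors $-1_J$.

Second, a {\it connected building set} on $E$ is a family $\cB$ of nonempty subsets which contains $E$, the singletons, and the union of any two members which meet. A subfamily of $\cB\setminus\{E\}$ is {\it nested} if any two of its members are comparable or disjoint, and no union of two or more pairwise disjoint members lies in $\cB$. The {\it nestohedron} of $\cB$ is the Minkowski sum of the coordinate simplices on the members of $\cB$. Its normal fan is a simplicial coarsening, whose cones are spanned by the constants and the vectors $-1_J$, for $J$ in a nested family; see \cite[Section 7]{Post} and \cite[Theorem 3.14]{FS}.

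\begin{lemma}\label{nested}
If $\phi$ is a basic morphism of a cubical Feynman category, then $\Sigma_\phi$ is the normal fan of the nestohedron of a connected building set.
\end{lemma}

\begin{proof}
Write $E=E_\phi$. The graphs with value $\phi$ are trees directed towards a root. For a proper nonempty subset $J\subset E$, the point $-1_J$ lies in the open cone of a tree with two levels. The blocks of its lower level partition $J$, and we call them the {\it components} of $J$. Let $\cB$ consist of $E$ and the sets with one component. It contains the singletons. It also contains the color of any edge of any of our trees, as one sees by contracting the other edges. In particular it contains all components.

Suppose that $K\in\cB$ and $K\subset J$. Some chamber contains both $-1_K$ and $-1_J$; let $T$ be the tree of the maximal cone containing it. By Lemma \ref{ordercone}, the components of $J$ are the connected components of the subgraph of $T$ spanned by $J$, and likewise for $K$. Hence $K$ lies in a single component of $J$. It follows that the union of two members of $\cB$ which meet is either $E$ or has one component. So $\cB$ is a connected building set.

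The colors of the edges of a rooted tree are pairwise comparable or disjoint. A union of two or more disjoint colors misses the root and has these colors as its components, so it is not in $\cB$. Thus every cone of $\Sigma_\phi$ is a cone of the normal fan of the nestohedron. Both fans are complete, so they coincide.
\end{proof}

\begin{lemma}\label{realize}
Every simplicial coarsening $\Sigma$ is the fan of a basic morphism in a quadratic cubical prop. If $\Sigma$ is the normal fan of a nestohedron, this prop can be taken to be a Feynman category.
\end{lemma}

\begin{proof}
Call the trees of the cones of $\Sigma$ {\it admissible}. We claim that if two admissible trees $T$ and $T'$ both have an edge of color $J$, then gluing the source side of $T$ to the target side of $T'$ along this edge gives an admissible tree.

Contractions of admissible trees are admissible, so we may assume that both cones are maximal. Choose linear extensions $\alpha\beta$ of $T$ and $\alpha'\beta'$ of $T'$, where $\alpha$ and $\alpha'$ are orders of $J$. Any chamber whose order begins with $J$ contains $-1_J$, so the tree of the maximal cone containing it has an edge of color $J$. Now transpose two consecutive elements $i,j\notin J$ in such an order. Either the maximal cone is unchanged, or the two trees agree after an edge between $i$ and $j$ is contracted. In both cases the source side, with its point of attachment, is unchanged. Similarly, transpositions within $J$ do not change the target side. So the maximal cone containing the chamber $\alpha\beta'$ has the required tree.

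Define a {\it star} to be the data carried by a vertex of an admissible tree: its block $K$, its set of input colors and its set of output colors. The {\it branch} of an input of color $J$ is $J$, and the branch of an output of color $J$ is $E\setminus J$. The branches of a star partition $E\setminus K$.

Consider a connected graph of stars, in which each edge joins an output to an input of the same color. Along a path without backtracking, the branches through which we leave successive vertices strictly decrease. The graph is therefore a tree. By the claim and induction it is part of an admissible tree, so it contracts to a star. Thus the stars form a colored properad, which we grade by $|K|$.

Fix $e\in E$, and give each star with $e\in K$ one further output, of a new color $\ast$. Let $\F$ be the free prop on the resulting properad. It is hereditary, and none of its basic morphisms is a scalar.

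A chain of a star $x$ with block $K$ determines a total order $\kappa$ of $K$. We show that each $\kappa$ arises exactly once. Choose an admissible tree $T$ which contains $x$ and whose other blocks are singletons, and choose a linear extension $\alpha K\beta$ of $T$. By the claim, substitution at $x$ identifies the trees of degree $1$ stars with value $x$ with the maximal cones which contain the cone of $T$. The order $\kappa$ is a linear extension of such a tree exactly when the corresponding cone contains the chamber $\alpha\kappa\beta$. Exactly one maximal cone of $\Sigma$ contains this chamber. That cone contains the cone of $T$, because the chamber meets the relative interior of the latter. This proves the assertion.

The chains of a general morphism are the shuffles of chains of its basic factors. They therefore correspond to the total orders of the disjoint union of the blocks, compatibly with concatenation. So $\F$ is cubical, and it is quadratic by Lemma \ref{quadratic}. If $\phi$ is the star with block $E$, then the graphs with value $\phi$ are the admissible trees, and $\Sigma_\phi=\Sigma$.

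Finally, suppose that $\Sigma$ comes from a nestohedron. Two outputs of one vertex would have colors which are neither comparable nor disjoint. So each vertex of an admissible tree has at most one output. In this case we give the extra output $\ast$ to the stars with no output, instead of those containing $e$. The argument is unchanged, and now every basic morphism has exactly one output.
\end{proof}

\begin{lemma}\label{refine}
The class of fans of basic morphisms in quadratic cubical props is closed under common refinement. It does not contain the normal fan of the octahedron, whose maximal cones are
\[
\{t\in\R^4\mid t_i\leq t_j\text{ for all }i\in J,\ j\notin J\},\qquad J\subset[4],\ |J|=2.
\]
\end{lemma}

\begin{proof}
Given $\F$ and $\F'$, form a prop with colors $\V\sqcup\V'$, identifying its objects with pairs $(X,X')$ up to equivalence. A morphism is a triple consisting of a morphism $\phi$ of $\F$, a morphism $\phi'$ of $\F'$ and a bijection $E_\phi\cong E_{\phi'}$. Its degree is $\deg\phi$, and the operations are defined by \eqref{additive}. The chains of such a triple correspond to the total orders of $E_\phi$, so this prop is cubical. It inherits condition (b) of Lemma \ref{quadratic}. The graph of a chain is obtained by superposing the graphs of the two underlying chains on their common vertex set. It is connected if they are, and its order cone is the intersection of theirs. This proves the first statement.

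Suppose that $\Sigma_\phi$ is the displayed fan, and let $\Gamma_J$ be the graph of the cone indexed by $J$. It has an edge $i\to j$ exactly when $i\in J$ and $j\notin J$. Factor $\phi=g\circ f$ with $E_f=\{1\}$. Then $g$ is the value of three $A$-graphs $G_2,G_3,G_4$, where $j$ is the least vertex of $G_j$ and gluing $f$ to $G_j$ gives $\Gamma_{\{1,j\}}$. By Theorem \ref{fan}, the graphs $G_i$ and $G_j$ become isomorphic when $\{i,j\}$ is contracted.

An edge $1\to3$ of $\Gamma_{\{1,2\}}$ determines an input $x$ of $g$, which is attached to the vertex $3$ in $G_2$. Contracting $\{2,4\}$ shows that $x$ is also attached to $3$ in $G_4$. Contracting $\{2,3\}$ and $\{3,4\}$ in turn shows that, in $G_3$, it is attached to a vertex of $\{2,3\}\cap\{3,4\}$. So $\Gamma_{\{1,3\}}$ has an edge $1\to3$, which is a contradiction.
\end{proof}

By \cite[Proposition 2.1]{HMSSW}, there is a simplicial coarsening in $\R^4$ which is not the normal fan of any polytope. Together with Lemmas \ref{nested}, \ref{realize} and \ref{refine}, this completes the proof of Theorem \ref{fibers}.

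\section{Outlook.}

For a quadratic cubical prop, the representations of $\FF_\infty=\Omega((\FF^!)^\ast)$ are homotopy coherent representations of $\F$, with one operation for each basic morphism. We end with three questions which the results above leave open.

{\bf I.} Theorem \ref{fibers} classifies the fans for Feynman categories, but not for all props. Is there an intrinsic description of the coarsenings which occur? The obstruction in Lemma \ref{refine} concerns the transport of wires around a cone of codimension $2$, and it would be useful to know whether all obstructions are local in this sense.

{\bf II.} The resolution $\FF_\infty$ is free relative to $\V^\tensor$, and it does not resolve the automorphism groups. We make no claim that it is cofibrant in positive characteristic. Dehling and Vallette \cite{DV} resolve the symmetric group actions in the case of operads. Can their construction be combined with $\FF_\infty$ for every quadratic cubical prop?

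{\bf III.} Ribbon graphs are closely related to involutive Lie bialgebras \cite{MW}. What homotopy Lie bialgebra structures arise from the resolutions of the prop of Example \ref{ribbon} and of its quadratic dual?

\end{document}
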